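\documentclass[pre,twocolumn,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Exact count of the transmission divergences of a ribbon containing a checkerboard ${\cal PT}$ impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the scattering problem for a square-lattice ribbon of arbitrary width $W$ containing a ${\cal PT}$-symmetric checkerboard impurity of arbitrary length $L\ge2$. The multichannel transmission is obtained in closed form, and we prove that it diverges only at the center of the band. The divergences occur at exactly $WL/2$ positive values of the gain/loss parameter, counted with multiplicity, which are the singular values of explicit tridiagonal matrices. Each divergence creates one unstable mode, and all nonreal eigenvalues are purely imaginary. The instability rate vanishes up to a threshold of order $1/(WL)$ and increases strictly beyond it. For the narrow ladder, the solution corrects the previously reported positions of the divergences. Finally, we count the band-center divergences of impurities of more general shape.
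\end{abstract}

\maketitle

\subsubsection{Introduction}

A scatterer with balanced gain and loss can have a real spectrum\cite{bender}, and yet its transmission can diverge at a real frequency. Such a point is called a spectral singularity\cite{mostafazadeh}, and in optics it marks a lasing threshold\cite{longhi,chong}. Scattering by ${\cal PT}$-symmetric regions has been studied in chains\cite{dmitriev,vazquez} and in two-leg ladders\cite{dambroise,nguyen}.

Mej\'{i}a-Cort\'{e}s and Molina\cite{source} examined ribbons of one, two and three rails containing a square-like ${\cal PT}$ impurity. From these three cases they reported that the number of divergences grows with the width, and they found numerically that the instability rate rises monotonically above a threshold. For a single chain with $L/2$ gain/loss dimers, Zheng\cite{zheng} has since shown that there are $L/2$ singularities, all at the band center, with threshold $2\sin(\pi/2L)$. That argument uses the scalar transmission amplitude of the chain. In a ribbon the impurity mixes channels with different wavevectors, some of them evanescent, and we know of no corresponding result. Even a nonzero threshold is not guaranteed, since some transverse ${\cal PT}$ scatterers have none\cite{zheng2}.

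Here we solve the problem for every width and length. The sites are ${\bf n}=(n,m)$, with $n\in\mathbb Z$ and $1\le m\le W$. In units of the coupling, the stationary equation is
\be
-\lambda C_{\bf n}+ig\,\Gamma_{\bf n}C_{\bf n}+\sum_{\bf m}C_{\bf m}=0,\label{model}
\ee
where the sum is over nearest neighbors. Modes evolve as $e^{-i\lambda t}$. Until the last section before the conclusions we take
\be
\Gamma_{\bf n}=(-1)^{n+m}\chi_n,\qquad L\ge2,\quad WL\ \mbox{even},\label{checker}
\ee
where $\chi_n=1$ for $1\le n\le L$ and $\chi_n=0$ otherwise. Since $WL$ is even, one of the two reflections reverses $\Gamma$, so the impurity is ${\cal PT}$ symmetric. The instability rate is $\gamma=\max|{\rm Im}\,\lambda|$ over the spectrum of the infinite ribbon.

For $\theta_j=j\pi/(W+1)$, let $g^{(j)}_1\le\dots\le g^{(j)}_L$ be the singular values of the $L\times L$ matrix
\be
T^{(j)}=\Delta+{\rm diag}(e^{-i\theta_j},2\cos\theta_j,\dots,2\cos\theta_j,e^{-i\theta_j}),\label{Tj}
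\ee
where $\Delta$ has ones next to the diagonal and zeros elsewhere. We prove two statements.

(i) The transmission is finite at every real $\lambda\ne0$. At $\lambda=0$, the total transmission from channel $j$ diverges exactly when $|g|$ is one of the $g^{(j)}_l$. The whole ribbon has $WL/2$ divergences with $g>0$, each counted with its multiplicity, that is, its number of independent outgoing solutions.

(ii) For $g>0$, the number of eigenvalues with ${\rm Im}\,\lambda>0$ equals the number of divergences in $(0,g)$. All these eigenvalues are purely imaginary. The rate $\gamma$ is zero up to the first divergence $g_c$ and strictly increasing beyond it, and
\be
\frac2L\sin\frac{\pi}{W+1}\le g_c\le\frac4L\sin\frac{\pi}{W+1}.\label{gc}
\ee

It is known that a bipartite lattice with imaginary site energies can have modes pinned to the imaginary axis\cite{ge}. That symmetry also allows pairs of modes off the axis, and our main task is to exclude them. Statement (ii) resembles the theorem of Klaus and Shaw for the Zakharov--Shabat problem\cite{klaus}, although the proof is different.

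\subsubsection{The transmission for arbitrary width}

We expand $C_{n,m}=\sum_jc^{j}_n\Phi_j(m)$ in the normalized modes $\Phi_j\propto\sin(m\theta_j)$. Channel $j$ has the band $\lambda=2\cos k+2\cos\theta_j$. Since $(-1)^m\Phi_j=-\Phi_{j'}$ with $j'=W+1-j$, the impurity couples $j$ only to $j'$.

Take $j\le j'$, so that $\epsilon=2\cos\theta_j\in[0,2)$, and put $u_n=c^j_n$, $v_n=i(-1)^nc^{j'}_n$ and $\psi_n=(u_n,v_n)^T$. Equation (\ref{model}) becomes
\be
\psi_{n+1}+\psi_{n-1}=\begin{pmatrix}x_1&g\chi_n\\ g\chi_n&x_2\end{pmatrix}\psi_n,\quad x_{1,2}=\pm\lambda-\epsilon.\label{pair}
\ee
The change $v\to-v$ reverses $g$, so we take $g>0$. We call $X$ the matrix in Eq.~(\ref{pair}) inside the impurity. Its eigenvalues are
\be
x_\pm=-\epsilon\pm\mu,\qquad\mu=\sqrt{\lambda^2+g^2}.
\ee

For odd $W$ the middle channel has $j=j'$ and $\epsilon=0$, and $L$ is even. The subspaces $v_n=\pm i(-1)^nu_n$ then split Eq.~(\ref{pair}) into this channel and its mirror image. We can therefore treat it in the same way and halve all multiplicities.

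For ${\rm Im}\,\lambda>0$, let $z_a$ be the root of $z_a+1/z_a=x_a$ with $|z_a|<1$. We extend it continuously to real $\lambda$ and set $Z={\rm diag}(z_1,z_2)$. In open channels,
\be
z_1=e^{-ik_1},\quad z_2=e^{ik_2},\quad 2\cos k_a=x_a,\label{ks}
\ee
with $0<k_a<\pi$. A wave incident from the left has $\psi_n=Z^na+Z^{-n}r$ for $n\le1$ and $\psi_n=Z^n\tau$ for $n\ge L$. Equivalently,
\be
\psi_0-Z\psi_1=(1-Z^2)a,\qquad\psi_{L+1}=Z\psi_L.\label{bc}
\ee
Let $U_s=U_s(X/2)$ be Chebyshev polynomials of the second kind. Iterating from the right gives $\psi_{L-s}=(U_s-U_{s-1}Z)\psi_L$. Hence $M\psi_L=(1-Z^2)a$, where
\be
M=U_L-U_{L-1}Z-ZU_{L-1}+ZU_{L-2}Z.\label{M}
\ee
The ratio of transmitted to incident flux, from open channel $b$ to open channel $a$, is then
\be
t_{ab}=4\sin k_a\sin k_b\,|(M^{-1})_{ab}|^2.\label{t}
\ee

A divergence requires $\det M=0$, that is, a nonzero solution with no incident wave. We call such a solution outgoing. On the sites $1,\dots,L$ it obeys
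\be
T_1u=gv,\quad T_2v=gu,\qquad T_a=\Delta-x_a+z_a\Pi,\label{out}
\ee
where $\Pi={\rm diag}(1,0,\dots,0,1)$. Outgoing solutions thus exist exactly at the zeros of
\be
D(\lambda,g)=\det\begin{pmatrix}T_1&-g\\-g&T_2\end{pmatrix}=\det(T_1T_2-g^2).\label{D}
\ee
The zeros with ${\rm Im}\,\lambda>0$ are the unstable eigenvalues.

\subsubsection{The 1D chain and the narrow ladder}

For $L=2$, Eq.~(\ref{M}) reads $M=(X-Z)^2-1$, so
\be
\det M=\prod_{p=\pm1}\left[(z_1^{-1}-p)(z_2^{-1}-p)-g^2\right].
\ee
At $\lambda=0$ the roots are $g=|e^{i\theta_j}\pm1|$. Collecting all channels, we find the $W$ values
\be
g=2\sin\frac{j\pi}{2(W+1)},\qquad j=1,\dots,W.\label{L2}
\ee
For $W=1$ this is the known dimer value $\sqrt2$. For the narrow ladder, $W=2$, Eq.~(\ref{t}) gives at $\lambda=0$
\be
t_{11}=\frac{3(g^4-3g^2+3)}{(1-g^2)^2(3-g^2)^2},\quad
t_{21}=\frac{3g^2}{(1-g^2)^2(3-g^2)^2}.
\ee
A wave incident in the mode $(1,1)$ therefore has its divergences at $|k|=2\pi/3$, with $|g|=1$ and $|g|=\sqrt3$.

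For the same impurity, Ref.~\onlinecite{source} lists $(|k|,|g|)=(2.419,1.323)$ and $(1.939,0.599)$. The difference arises because the scattered waves in both channels are given the incident wavevector there. At $\lambda=2\cos k+1$, the wave $(1,-1)e^{ikn}$ does not solve the equations of the leads. Each channel needs its own wavevector, as in Eq.~(\ref{ks}).

\subsubsection{The wide ladder configuration}

We now find all real zeros of $D$, for any $W$ and $L$. For real $\lambda$, exchanging $u$ with $v$ and conjugating reverses the sign of $\lambda$. We may therefore take $\lambda\ge0$.

\paragraph*{Band center.}
At $\lambda=0$ we have $T_1=T^{(j)}$ and $T_2=T_1^\dagger$, so
\be
D(0,g)=\prod_{l=1}^L\left[(g^{(j)}_l)^2-g^2\right].\label{D0}
\ee
All $g^{(j)}_l$ are positive, because $T_1$ has the inverse
\be
(T_1^{-1})_{nn'}=\frac{i\,e^{-ik|n-n'|}}{2\sin k},\qquad k=\pi-\theta_j.\label{green}
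\ee
The matrix $M$ is symmetric, and at $\lambda=0$ it is invariant under conjugation combined with exchange of the components. Thus $M_{22}=\bar M_{11}$ and $M_{12}$ is real, which gives
\be
t_{11}+t_{21}=4\sin^2k\,\frac{|M_{11}|^2+M_{12}^2}{(|M_{11}|^2-M_{12}^2)^2}\ge\frac{4\sin^2k}{|\det M|}.
\ee
The same holds for $t_{12}+t_{22}$. Every root of Eq.~(\ref{D0}) is therefore a divergence for both input channels. Each pair contributes $L$ positive roots and a middle channel contributes $L/2$, for a total of $WL/2$.

\paragraph*{Parity sectors.}
To exclude other zeros, we use the invariance of Eq.~(\ref{out}) under $n\to L+1-n$. For parity $p=\pm1$, let $f_n(x)$ be the polynomial solution of
\be
f_{n+1}+f_{n-1}=xf_n,\qquad f_{L+1-n}=pf_n,\label{f}
\ee
whose innermost entry not forced to vanish, on the left half, equals one. A solution of parity $p$ has the form $\psi_n=f_n(X)\xi$ for $0\le n\le L+1$, with a constant vector $\xi$.

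Define $F=f_1+f_0$, $E=f_1-f_0$ and $\rho=F/E$. The polynomials $F$ and $E$ have no common zero. With $x=2\cos q$, the solution $f_n$ is proportional to the cosine or sine of $q[n-(L+1)/2]$, so
\be
\rho=\begin{cases}\cot(q/2)\cot(qL/2),&p=1,\\-\cot(q/2)\tan(qL/2),&p=-1.\end{cases}\label{rho}
\ee
We need three properties of these functions. First,
\be
FE=f_1^2-f_0^2<0\quad\mbox{for }|x|>2,\label{grow}
\ee
since $|f_n|$ is then a hyperbolic function growing away from the center. At $x=\pm2$ the inequality remains strict unless $f_n\propto(\pm1)^n$, in which case $FE=0$.

Second, we differentiate Eq.~(\ref{f}) in $x$, multiply by $f_n$ and sum over $n$. This gives
\be
F'E-FE'=\sum_{n=1}^Lf_n^2>0.\label{mono}
\ee

Third, substitution of Eq.~(\ref{rho}) gives the rational identity
\be
\kappa(x)\equiv\frac{2+x}{\rho}+(2-x)\rho=\frac{4p\sin q}{\sin qL}=\frac{4p}{U_{L-1}(x/2)}.\label{kappa}
\ee
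Since $L\ge2$, it follows that $|\kappa|>4/L$ for $|x|<2$, whereas $|\kappa|<4/L$ for $|x|>2$.

\paragraph*{No open channel, $\lambda\ge2+\epsilon$.}
Here $z_1\in(0,1]$ and $z_2\in[-1,0)$. By diagonal dominance, $T_1$ is negative semidefinite and $T_2$ is positive semidefinite. Equation (\ref{out}) implies
\be
u^\dagger T_1u=g\,u^\dagger v=\overline{v^\dagger T_2v}.\label{form}
\ee
Both quadratic forms must vanish. Then $T_1u=T_2v=0$, and so $u=v=0$.

\paragraph*{One open channel, $2-\epsilon\le\lambda<2+\epsilon$.}
Now $z_2\in[-1,0)$ and $z_1$ is not real. The imaginary part of Eq.~(\ref{form}) gives $u_1=u_L=0$, and hence $u_0=0$.

Take a solution of definite parity and project it on the eigenvector of $X$ with eigenvalue $x_-<-2$. The projection is a multiple of $f_n(x_-)$. Since $g\ne0$, this eigenvector has a nonzero second component, so at $n=0,1$ the projection is a fixed nonzero multiple of $v_n$. The condition $|v_0|=|z_2v_1|\le|v_1|$ contradicts Eq.~(\ref{grow}) unless $v_1=0$. Thus $\psi_0=\psi_1=0$ and the solution vanishes.

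\paragraph*{Two open channels, $|\lambda|<2-\epsilon$.}
The determinant $D$ is a product over the two parity sectors. Eliminating sites from the center outward shows that each factor is a nonzero constant times $\det[f_0(X)-Zf_1(X)]$. Put $c_a=\cot(k_a/2)>0$. Then
\begin{gather}
f_0(X)-Zf_1(X)=\tfrac12(1-Z)[F(X)-\zeta E(X)],\nonumber\\
\zeta=(1+Z)(1-Z)^{-1}={\rm diag}(-ic_1,ic_2).
\end{gather}
Let $P=c_1c_2$ and $b=1-\cos(k_1+k_2)>0$. The relations $\lambda=\cos k_1-\cos k_2$ and $\epsilon=-\cos k_1-\cos k_2$ give
\be
\frac{c_1-c_2}{c_1+c_2}=\frac\lambda b,\qquad(1+P)b=(2-\epsilon)+(2+\epsilon)P.\label{b}
\ee
Below, subscripts $\pm$ denote values at $x_\pm$. We use
\[
F(X)=\frac{F_++F_-}2+\frac{F_+-F_-}{2\mu}(X+\epsilon)
\]
and the same formula for $E$. Expanding the determinant, we obtain
\be
\det[F(X)-\zeta E(X)]=A+i\lambda cB,\label{AB}
\ee
where $c=(c_1+c_2)/(2b\mu)>0$ and
\begin{align}
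A&=F_+F_-+PE_+E_-,\nonumber\\
B&=\mu(F_+E_-+F_-E_+)-bJ,\\
J&=F_+E_--F_-E_+\nonumber
\end{align}
are real. The central step is to show that
\be
A=0\quad\Longrightarrow\quad JB<0.\label{key}
\ee
Suppose that $A=0$. Then $J\ne0$, because
\[
A^2+PJ^2=(F_+^2+PE_+^2)(F_-^2+PE_-^2)>0.
\]

Consider first $\mu<b$. The product of $F_+E_-$ and $F_-E_+$ equals $-P(E_+E_-)^2\le0$. Their sum is therefore at most $|J|$ in modulus, and $JB\le(\mu-b)J^2<0$.

Consider next $\mu\ge b$. By Eq.~(\ref{b}), $b\ge2-\epsilon$, with equality only for $\epsilon=0$. Hence $x_-<-2$, unless $\epsilon=0$ and $\mu=2$. In that exceptional case $x_\pm=\pm2$ and $L$ is even, so the sequences $1$ and $(-1)^n$ have opposite parity. Exactly one of the four numbers $F_\pm,E_\pm$ then vanishes, which contradicts $A=0$.

So $x_-<-2$, and $\rho_-$ is finite and negative by Eq.~(\ref{grow}). From $A=0$ we get $E_+\ne0$ and $\rho_+=-P/\rho_->0$, which forces $|x_+|<2$. Equation (\ref{b}) can be written as
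\[
(1+P)(b\pm\mu)=(2+x_\pm)+(2-x_\mp)P.
\]
We insert this in $B/(E_+E_-)=(b+\mu)\rho_--(b-\mu)\rho_+$ and use $\rho_+\rho_-=-P$. The result is
\be
\frac{B}{E_+E_-}=\frac{P}{1+P}\,(\kappa_--\kappa_+).
\ee
Both terms of $\kappa_+$ in Eq.~(\ref{kappa}) are positive, so $\kappa_+>4/L>|\kappa_-|$. Thus $B/(E_+E_-)<0$, while $J/(E_+E_-)=\rho_+-\rho_->0$. This proves Eq.~(\ref{key}).

In particular, $A$ and $B$ never vanish together. The determinant (\ref{AB}) can then vanish only at $\lambda=0$, and statement (i) is proved.

Both restrictions in Eq.~(\ref{checker}) are needed. For $L=1$ one has $T_a=z_a-1/z_a$, and the whole curve $g^2=4\sin k_1\sin k_2$ is singular. For odd $WL$, the middle channel has $E_+=F_-=0$ at $\mu=2$ and $p=1$. Then $A=B=0$ along the curve $\lambda^2+g^2=4$.

\subsubsection{The instability rate}

For one pair of channels, let $N(g)$ be the number of zeros of $D$ in ${\rm Im}\,\lambda>0$, with multiplicity. The eigenvalues in the lower half plane are their conjugates, by ${\cal PT}$ symmetry.

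After a change of sign of its second block row, the matrix in Eq.~(\ref{D}) is $-\lambda-ig\sigma_y+R(\lambda)$, where $\sigma_y$ is the Pauli matrix and $\|R\|\le2+\epsilon<4$. All zeros therefore lie within a distance $4$ of $\pm ig$. For $g>4$ we can scale $R$ to zero without changing the number of zeros in $|\lambda-ig|<4$. Hence $N=L$ at large $g$.

The function $D$ is analytic in the upper half plane and continuous up to the real axis. Thus $N$ can change only when a zero reaches that axis, which by (i) happens only at $\lambda=0$, $g=g^{(j)}_l$. Near $\lambda=0$, $D$ continues analytically.

To find the direction of crossing, write $F+i\sqrt PE=re^{i\alpha}$ with $r>0$. By Eq.~(\ref{mono}), $d\alpha/dx<0$. At $\lambda=0$ the angle $\Theta=\alpha_--\alpha_+$ therefore has $\partial_g\Theta>0$. Since $A=r_+r_-\cos\Theta$ and $\sqrt PJ=r_+r_-\sin\Theta$, a zero of $A$ has
\[
\partial_gA=-\sqrt P\,J\,\partial_g\Theta\ne0.
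\]
Each sector thus contributes at most one to the multiplicity of $g^{(j)}_l$. Moreover, $A$ is even in $\lambda$ and $B\ne0$. The zero of Eq.~(\ref{AB}) is then simple in $\lambda$, and it moves with velocity
\be
\frac{d\lambda}{dg}=-i\,\frac{\sqrt P\,\partial_g\Theta}{c}\,\frac JB.
\ee
By Eq.~(\ref{key}), every crossing is upward. There are $L$ crossings and the final count is $L$. Consequently $N=0$ at small $g$, and in general
\be
N(g)=\#\{l:\ g^{(j)}_l<g\}.\label{N}
\ee

On the imaginary axis, $\lambda=i\eta$, we again have $T_2=T_1^\dagger$. Hence $D=\prod_l[s_l(\eta)^2-g^2]$, where $s_l(\eta)$ are the ordered singular values of $T_1$. Each $s_l$ is continuous, starts at $g^{(j)}_l$ and tends to infinity. For every $l$ with $g^{(j)}_l<g$, the equation $s_l(\eta)=g$ has a solution $\eta>0$. If several $l$ share a solution, the order of the zero is at least their number, which is the dimension of the kernel.

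These solutions already exhaust the count (\ref{N}). There are therefore no zeros off the imaginary axis, and no $s_l$ takes any value twice. Each $s_l$ is then strictly increasing, and so is each growth rate $\eta_l(g)$. It follows that $\gamma=0$ for $g\le g_c=\min_jg^{(j)}_1$, and that $\gamma$ increases strictly for $g>g_c$.

It remains to bound $1/g^{(j)}_1$, which is the norm of the matrix (\ref{green}). Its Frobenius norm is $L/(2\sin\theta_j)$. Its imaginary part, $\cos[k(n-n')]/(2\sin\theta_j)$, is positive semidefinite with rank at most two and trace $L/(2\sin\theta_j)$. Therefore
\be
\frac{L}{4\sin\theta_j}\le\frac1{g^{(j)}_1}\le\frac{L}{2\sin\theta_j}.\label{norm}
\ee
Minimizing $g^{(j)}_1$ over $j$ gives Eq.~(\ref{gc}) and completes the proof of (ii).

By Eq.~(\ref{L2}), the lower bound in Eq.~(\ref{gc}) is asymptotically attained for $L=2$ and large $W$. For fixed $W$ and small $g$, Eq.~(\ref{rho}) turns $A=0$ into $\cos[(q_--q_+)L/2]=O(g)$, with $q_--q_+=g/\sin\theta_j+O(g^3)$. Together with Eq.~(\ref{norm}), this gives
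\be
\lim_{L\to\infty}Lg_c=\pi\sin\frac{\pi}{W+1}.
\ee
The case $W=1$ agrees with Ref.~\onlinecite{zheng}.

We can also describe how the divergences are distributed. In the full list, each of the $W$ channels carries the values $g^{(j)}_l$ with weight $1/2$. The Frobenius norm then gives an exact sum rule over the positive divergences,
\be
\sum\frac1{g^2}=\frac{L^2}8\sum_{j=1}^W\frac1{\sin^2\theta_j}=\frac{L^2W(W+2)}{24}.
\ee
Next, $T^{(j)}$ differs from $\Delta+2\cos\theta_j$ by a matrix of rank two, so their singular value counting functions differ by at most two\cite{horn}. Let ${\cal N}(g)$ be the number of divergences in $(0,g)$. It differs by at most $W$ from half the number of pairs $(l,j)$ with $|2\cos\frac{l\pi}{L+1}+2\cos\theta_j|<g$. For $W,L\to\infty$ and $0\le g\le4$, we obtain
\be
\frac{{\cal N}(g)}{WL}\to\frac1{2\pi^2}\int_0^g{\bf K}\Big(\sqrt{1-y^2/16}\Big)dy,
\ee
where ${\bf K}$ is the complete elliptic integral as a function of the modulus. The divergences thus follow the density of states of the square lattice.

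\subsubsection{The impurity of general shape}

At the band center the count does not require separation of variables. Let $\Gamma$ be any real pattern supported on a finite set $\Omega$, contained in the columns $1,\dots,L$. We assume that the ribbon with $\Omega$ deleted has no $\lambda=0$ solution of finite support. This holds for every rectangle $\Omega$: a leftmost site of such a solution would need a deleted neighbor on its left, and a rightmost site would need one on its right.

Let $G_e$ and $G_o$ be the numbers of gain sites, $\Gamma_{\bf n}>0$, on the even and odd sublattices. We show that there are at least $|G_e-G_o|$ divergences at $\lambda=0$, $g>0$, with multiplicity. If all gain sites are even and all loss sites are odd, there are exactly $G_e$.

Let $h$ be the coupling matrix of one column and $Q=(1-h^2/4)^{1/2}>0$. At $\lambda=0$ all channels are open, and the outgoing condition is $C_0=-(h/2+iQ)C_1$, with the same form on the right. The sign $S=(-1)^{n+m}$ anticommutes with $h$ and commutes with $Q$. Multiplying Eq.~(\ref{model}) by $iS$ gives
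\be
(K-gS\Gamma)C=0,\qquad K=iSH+SQ_\partial.\label{K}
\ee
Here $H$ is the coupling matrix of the $L$ columns, including the terms $-h/2$, and $Q_\partial$ acts as $Q$ on the two end columns. The matrix $K$ is Hermitian. Its quadratic form is nonnegative on the even sublattice and nonpositive on the odd one.

The same holds for the restriction $K'$ of $K$ to the sites outside $\Omega$. A null vector of $K$ or $K'$ has $0={\rm Re}\,C^\dagger SKC=C^\dagger Q_\partial C$. It vanishes on the end columns and so extends to a solution of finite support. The perfect ribbon has none, and our assumption excludes one for $K'$. Both matrices are therefore invertible, and each has as many positive eigenvalues as it has even sites.

For large $g$, the Schur complement of $K'$ in $K-gS\Gamma$ is dominated by $-gS\Gamma$. Its positive eigenvalues are counted by the even loss sites and the odd gain sites. By additivity of inertia\cite{horn}, the number of positive eigenvalues of $K-gS\Gamma$ drops by $G_e-G_o$ between $g=0$ and $g=\infty$. At each root this number changes by at most the dimension of the kernel, which proves the lower bound.

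If $S\Gamma>0$ on $\Omega$, then $C^\dagger S\Gamma C>0$ for every null vector, since one vanishing on $\Omega$ would be a null vector of $K$. All eigenvalues then cross zero downward, and the count is exact.

Finally, each root is a divergence. Up to invertible factors, the transmission matrix is the block of $(K-gS\Gamma)^{-1}$ between columns $L$ and $1$. The leading Laurent coefficient of this inverse is Hermitian, with range in the kernel. A null vector vanishing on either end column vanishes everywhere, by recursion. The block of the leading coefficient is therefore nonzero.

The argument also covers the Lieb-like ring of Ref.~\onlinecite{source}, where $W=L=3$ and the central site is removed. Only the recursion must be checked. If $C$ vanishes on column $1$, it vanishes on the two outer rails up to column $3$. The equation at site $(3,1)$ then reads $C_{3,2}/2=0$, so $C=0$.

\subsubsection{Conclusions}

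We have found all transmission divergences of a ribbon containing a checkerboard ${\cal PT}$ impurity, for every width and every length $L\ge2$. They lie at the band center, and for $g>0$ their number equals the number of gain sites. For a square impurity this is $W^2/2$, which makes precise the growth with width reported in Ref.~\onlinecite{source}. Each divergence releases one purely imaginary eigenvalue, and there is no other route to instability.

The threshold of a square impurity falls as $W^{-2}$. As pointed out for the chain\cite{zheng}, stationary transmission coefficients describe the long-time dynamics only below threshold. Widening the impurity thus adds divergences but narrows the range in which it works as a stable amplifier.

For other shapes and patterns, including the Lieb-like ring, our results concern only the band center. The count of their divergences elsewhere in the band remains open.

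\begin{thebibliography}{99}

\bibitem{bender}
C. M. Bender and S. Boettcher, Phys. Rev. Lett. {\bf 80}, 5243 (1998).

\bibitem{mostafazadeh}
A. Mostafazadeh, Phys. Rev. Lett. {\bf 102}, 220402 (2009).

\bibitem{longhi}
S. Longhi, Phys. Rev. A {\bf 82}, 031801(R) (2010).

\bibitem{chong}
Y. D. Chong, L. Ge, and A. D. Stone, Phys. Rev. Lett. {\bf 106}, 093902 (2011).

\bibitem{dmitriev}
S. V. Dmitriev, S. V. Suchkov, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. A {\bf 84}, 013833 (2011).

\bibitem{vazquez}
O. V\'{a}zquez-Candanedo, J. C. Hern\'{a}ndez-Herrej\'{o}n, F. M. Izrailev, and D. N. Christodoulides, Phys. Rev. A {\bf 89}, 013832 (2014).

\bibitem{dambroise}
J. D'Ambroise, S. Lepri, B. A. Malomed, and P. G. Kevrekidis, Phys. Lett. A {\bf 378}, 2824 (2014).

\bibitem{nguyen}
B. P. Nguyen and K. Kim, Transport and localization of waves in ladder-shaped lattices with locally ${\cal PT}$-symmetric potentials, arXiv:1610.02520.

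\bibitem{source}
C. Mej\'{i}a-Cort\'{e}s and M. I. Molina, Transmission across a ribbon containing a square ${\cal PT}$ impurity, arXiv:2403.13217.

\bibitem{zheng}
C. Zheng, Size-dependent dynamical instability of periodic ${\cal PT}$-symmetric scattering systems, arXiv:2605.10657.

\bibitem{zheng2}
C. Zheng, Thresholdless dynamical instability in transverse ${\cal PT}$-symmetric scattering systems: The hidden role of bound states in the continuum, arXiv:2608.29557.

\bibitem{ge}
L. Ge, Symmetry-protected zero-mode laser with a tunable spatial profile, Phys. Rev. A {\bf 95}, 023812 (2017).

\bibitem{klaus}
M. Klaus and J. K. Shaw, Purely imaginary eigenvalues of Zakharov--Shabat systems, Phys. Rev. E {\bf 65}, 036607 (2002).

\bibitem{horn}
R. A. Horn and C. R. Johnson, {\em Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013).

\end{thebibliography}
\end{document}
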